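\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Reversal of the symmetry dependence of cluster magnetism across the Stoner threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dependence of the magnetic moment of a metal cluster on its point group $G$ is derived in the Stoner model with Wigner-Dyson levels, for large clusters near the ferromagnetic threshold. Symmetry is proved to enter only through the order $|G|$. At and below the threshold the mean-square moment grows with $|G|$, with an exponent between $1/3$ and $1$. Sufficiently far above it the dependence is {\it reversed}, and the deficit, proportional to $|G|$, is obtained with its exact coefficient. The gain and the loss enclose equal areas, while the more symmetric cluster has the lower mean energy throughout. Stronger binding with a smaller moment, reported as an anomaly of icosahedral Rh$_{13}$, is thus the average behavior of the model on the weakly ferromagnetic side, for every pair of groups of different order. An exact condition for multiple self-consistent solutions is also given.
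\end{abstract}
\maketitle

Small clusters of $4d$ metals can be magnetic although the solids are not, as predicted by Reddy {\it et al.}~\cite{reddy} and observed for Rh by Cox {\it et al.}~\cite{cox}. The effect is commonly ascribed in part to the level degeneracies of a symmetric cluster. Dunlap's calculations for iron clusters~\cite{dunlap} suggested the rule that, at equal volume, the moment increases with the order of the point group. Yang {\it et al.}~\cite{yang} found an exception. In their local-spin-density (LSD) study, icosahedral Rh$_{13}$ is more stable than the O$_h$ and D$_{3h}$ isomers, yet carries $15\mu_B$ against their $19\mu_B$. They traced this to a small gap $\Delta E$ between levels of opposite spin, and advised a search for multiple solutions when $\Delta E$ is below about 0.1~eV. Later calculations placed less symmetric structures below the icosahedron~\cite{chang,bae}, and found that the Stoner model describes Rh clusters well~\cite{sipr}. These studies treat one geometry at a time, and do not say when the rule should hold or fail.

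Here we answer that question for all point groups, in the standard statistical model of a metal particle. We prove that the rule holds on average at and below the Stoner threshold, that it is reversed sufficiently far above it, and that each effect requires the other. The closest earlier work is the theory of the mesoscopic Stoner instability in grains without symmetry~\cite{andreev,kurland,burmistrov}. Kurland {\it et al.}~\cite{kurland} introduced the Gaussian random potential used below, deduced from its scaling that the spin is of order $1/(1-J/\delta)$ below the threshold, and pointed out its many local minima. The enhancement of shell fluctuations by symmetry is also known~\cite{pavloff}. Jiang {\it et al.}~\cite{jiang} found numerically that symmetry can lower the spin of a quantum dot through the wave-function statistics, a mechanism absent here. What is new, to our knowledge, is the scaling limit through the threshold for arbitrary $G$, the reversal, and the equal-area law. These are theorems about the model; we report no new first-principles value for Rh$_{13}$.

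We use the rigid-band (Stoner) form of LSD theory~\cite{janak}. A cluster with levels $\epsilon_1\le\dots\le\epsilon_n$, $N$ electrons and moment $M=N_\uparrow-N_\downarrow\ge0$ (in units of $\mu_B$) has the energy
\begin{equation}
E=\sum_{i\le N_\uparrow}\epsilon_i+\sum_{i\le N_\downarrow}\epsilon_i-\frac{J}{4}M^2 .
\label{stoner}
\end{equation}
The exchange splitting is $JM$, and the ground-state energy $E_0$ is the minimum over $M$.

The levels fall into symmetry species $\alpha$. A real irreducible representation of dimension $d$ gives a species with degeneracy $d_\alpha=d$ and Dyson index $\beta_\alpha=1$. A complex-conjugate pair gives one with $d_\alpha=2d$ and $\beta_\alpha=2$. Point groups have no other single-valued representations. Since the squared dimensions of the irreducible representations add up to $|G|$,
\begin{equation}
\sum_\alpha d_\alpha^2/\beta_\alpha=|G|\equiv g^2 .
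\label{order}
\end{equation}

As is usual~\cite{keating}, we take the species to be independent Wigner-Dyson sequences. Precisely, species $\alpha$ consists of $n_\alpha$ points on a circle of length $n$, drawn from Dyson's circular ensemble of index $\beta_\alpha$. Here $\sum_\alpha n_\alpha d_\alpha=n$, and every $n_\alpha/n$ stays above a positive constant. We repeat each point $d_\alpha$ times, order the points as $0\le z_1\le\dots\le z_n<n$, and put $\epsilon_i=\varphi(z_i/n)$. The function $\varphi$ fixes the band shape and is the same for all groups, so the clusters compared have exactly the same mean density of states. Ensemble averages are written $\langle\cdots\rangle$.

The filling $\nu=N/2n\in(0,1)$ is fixed. We assume that $\varphi$ is continuous and increasing on $[0,1]$, and of class $C^3$ near $\nu$ with $\varphi'(\nu)>0$. The mean level spacing is $\delta=\varphi'(\nu)/n$. Define
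\begin{equation}
e(u)=\int_0^u\frac{\varphi(\nu+s)-\varphi(\nu-s)}{\varphi'(\nu)}\,ds-u^2=bu^4+o(u^4).
\end{equation}
We assume that the bulk transition at $J=\delta$ is continuous, in the sense that $b>0$ and $e(u)>0$ for $0<u\le\min(\nu,1-\nu)$. Then $e(u)\ge cu^4$ on this range. (Throughout, $c$ and $C$ are positive constants.) A half-filled semicircular band is an example. The scaling variables are
\begin{equation}
\kappa=(n^2/b)^{1/3},\qquad t=\kappa\,(J/\delta-1).
\end{equation}

Let $v(x)$, $x\ge0$, be the continuous centered Gaussian process with covariance~\cite{kurland}
\begin{align}
\langle v(x)v(y)\rangle&=\frac4{\pi^2}\int_0^\infty(1-\cos x\omega)(1-\cos y\omega)\frac{d\omega}{\omega^3}\nonumber\\
&=\frac1{\pi^2}\big[(x+y)^2\ln(x+y)+(x-y)^2\ln|x-y|-2x^2\ln x-2y^2\ln y\big].
\label{cov}
\end{align}
The processes $v(sx)$ and $s\,v(x)$ have the same law. Also, with a uniformly bounded remainder,
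\begin{equation}
\langle[v(x)-v(y)]^2\rangle=\frac2{\pi^2}(x-y)^2\Big[\ln\frac{x+y}{|x-y|}+O(1)\Big].
\label{incr}
\end{equation}
Let $X$ be the maximizer over $x\ge0$ of
\begin{equation}
F(x)=tx^2-x^4+g\,v(x),
\end{equation}
and put $m(t,g)=\langle X^2\rangle$ and $\Phi(t,g)=\langle F(X)\rangle$.

Our first result is the following. {\it As $n\to\infty$ at fixed $t$, the ground-state value of $M/2\kappa$ converges in law to $X$, and}
\begin{equation}
\frac{\langle M^2\rangle}{4\kappa^2}\to m(t,g),\qquad
\frac{\langle E_0\rangle_G-\langle E_0\rangle_{G'}}{\delta\kappa}\to\Phi(t,g')-\Phi(t,g),
\label{limit}
\end{equation}
{\it where $G'$ is any other point group and $g'=|G'|^{1/2}$.} Thus neither the individual degeneracies nor the proportions $n_\alpha/n$ survive in the limit.

The proof uses three published facts about the angles $\theta_1<\dots<\theta_p$ of a circular ensemble with $\beta=1$ or $2$. We write $\hat f(\omega)=\int f(x)e^{-i\omega x}dx$.

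(i) For large $p$, the probability that $\max_j|p\theta_j/2\pi-j|>R$ is at most $3p\exp(-\beta R^2/\ln p)$ (Sec.~1.3 of Ref.~\cite{lambert}).

(ii) $\langle|\sum_je^{il\theta_j}|^2\rangle\le2l/\beta$ for all integers $l\ge1$ [Eqs.~(45) and (48) of Ref.~\cite{haake}].

(iii) Let $f$ be smooth with compact support, and let $L\to\infty$ with $L(\ln p)^3/p\to0$. Then $\sum_jf(L\theta_j)$, with angles taken in $(-\pi,\pi]$ and the mean subtracted, tends to a Gaussian of variance $(\beta\pi^2)^{-1}\int_0^\infty\omega|\hat f|^2d\omega$ (Ref.~\cite{lambert}; for $\beta=2$, Ref.~\cite{soshnikov}).

We also need a standard estimate. Suppose that a continuous process $w$ on an interval containing $0$ has $w(0)=0$ and
\begin{equation}
\langle[w(r)-w(r')]^2\rangle\le C(r-r')^2\Big[1+\ln\frac{2R}{|r-r'|}\Big]
\quad\text{for }|r|,|r'|\le R,\ R\ge1 .
\label{kol}
\end{equation}
The right side is at most $C'R^{1/2}|r-r'|^{3/2}$. By Kolmogorov's criterion~\cite{revuz}, a family of such processes with a common $C$ is tight on bounded intervals, and $\langle\sup_{|r|\le R}w^2\rangle\le C''R^2$. Summing over $R=2^j$ shows that
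\begin{equation}
W=\sup_r\,|w(r)|\,(1+|r|)^{-3/2}
\label{W}
\end{equation}
has a uniformly bounded second moment. For centered Gaussian $w$ the same argument bounds every moment of $W$. In particular this applies to $v$, so $F$ attains its maximum. The maximizer is almost surely unique, because the increments of $v$ have nonzero variance (Lemma~2.6 of Ref.~\cite{kim}).

We first reduce the energy to a sum over levels. Put $z(s)=z_{\lceil s\rceil}$, $\epsilon(s)=\epsilon_{\lceil s\rceil}$, $s_0=N/2$ and $k=M/2$. Then Eq.~(\ref{stoner}) reads
\begin{equation}
E(k)=E_*+\int_0^k[\epsilon(s_0+s)-\epsilon(s_0-s)]\,ds-Jk^2,\qquad E_*=2\int_0^{s_0}\epsilon(s)\,ds .
\label{Ek}
\end{equation}
This function is strictly concave between the allowed values of $k$, and for odd $N$ it decreases on $[0,1/2]$. We may therefore minimize over real $k$. So $X_n=M/2\kappa$ maximizes $F_n(x)=[E_*-E(\kappa x)]/\delta\kappa$, and $F_n(X_n)\ge F_n(0)=0$.

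Let $D=\sup_s|z(s)-s|$. Applying (i) to each species with $R=n^{1/5}$ shows that $D\le n^{1/4}$, except on an event whose probability decays faster than any power of $n$. All quantities averaged below are bounded by powers of $n$, so this event may be discarded. For any $a\in[0,n]$, with $y_+=\max(y,0)$,
\begin{equation}
\int_0^a[z(s)-a]\,ds+\sum_i(a-z_i)_+=\int_0^a[z(s)-a]_+ds+\int_a^n[a-z(s)]_+ds .
\label{leg}
\end{equation}
On the right only $|s-a|\le D$ contributes, so the right side lies in $[0,D^2]$. Taking the second difference over $a=s_0+k,\ s_0,\ s_0-k$ gives
\begin{equation}
\int_0^k[z(s_0+s)-z(s_0-s)-2s]\,ds=k^2-\sum_i(k-|z_i-s_0|)_++O(D^2).
\end{equation}
For $|s-s_0|\le u_0n$, with $u_0$ a small constant, Taylor's formula gives
\[
\epsilon(s)=\varphi(s/n)+\delta\,[z(s)-s]+O\big(\delta D(|s-s_0|+D)/n\big).
\]
Hence, for $\kappa x\le u_0n$,
\begin{align}
F_n(x)&=tx^2-\frac{n^2}{\kappa}\,e\Big(\frac{\kappa x}{n}\Big)+V_n(x)+O\big(n^{-1/6}+n^{-1/12}x^2\big),\label{Fn}\\
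V_n(x)&=\sum_i\big(x-|z_i-s_0|/\kappa\big)_+-\kappa x^2 .
\end{align}
The second term of Eq.~(\ref{Fn}) tends to $-x^4$ locally uniformly and never exceeds $-cx^4$. For $k>u_0n$, uniform continuity of $\varphi$ gives $E(k)-E_*=n\varphi'(\nu)[e(k/n)+o(1)]>0$, so the ground state does not lie there.

Next we show that $V_n\to gv$. The ensembles are rotation invariant, so $\langle V_n\rangle=0$ and different Fourier modes are uncorrelated. Fact (ii) and Eq.~(\ref{order}) then give
\begin{equation}
\mathrm{Var}\sum_if\Big(\frac{z_i-s_0}{\kappa}\Big)\le\frac{g^2}{\pi^2}\sum_{l\ge1}h\,\omega_l|\hat f(\omega_l)|^2,
\qquad \omega_l=lh,\quad h=\frac{2\pi\kappa}{n}.
\label{var}
\end{equation}
The triangle function in $V_n(x)$ has $\hat f=2(1-\cos x\omega)/\omega^2$. For the difference of two triangles with $x,x'\le R$ and $\Delta=|x-x'|$, we have
\[
\omega|\hat f|^2\le16\min(R\Delta^2,\ \Delta^2/\omega,\ \omega^{-3}).
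\]
This bound is nonincreasing in $\omega$, so the sum in Eq.~(\ref{var}) is at most its integral, $16\Delta^2[3/2+\ln(R/\Delta)]$. Thus $V_n$ satisfies Eq.~(\ref{kol}) uniformly in $n$.

For smooth $f$, fact (iii) with $L=1/h$, independence, and Eq.~(\ref{order}) give a Gaussian limit of variance $(g^2/\pi^2)\int_0^\infty\omega|\hat f|^2d\omega$. A finite combination of triangles has $\omega|\hat f|^2\le C\min(1,\omega^{-3})$. By Eq.~(\ref{var}), smoothing it changes the sum by an arbitrarily small variance as $n\to\infty$, so the limit law holds for it too. Comparison with Eq.~(\ref{cov}), together with tightness, shows that $V_n\to gv$ in law, uniformly on bounded intervals. Therefore $F_n\to F$ in the same sense.

It remains to control large $x$. With $W$ formed from $V_n$, Eq.~(\ref{Fn}) gives $F_n(x)\le C-cx^4+W(1+x)^{3/2}$. Consequently
\[
X_n\le C(1+W)^{2/5},\qquad 0\le F_n(X_n)\le C(1+W)^{8/5}.
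\]
Since $\langle W^2\rangle$ is bounded, $X_n^2$ and $F_n(X_n)$ are uniformly integrable. As $F$ has a unique maximizer, $X_n\to X$ in law, $\langle X_n^2\rangle\to m$ and $\langle F_n(X_n)\rangle\to\Phi$. Finally, the argument of Eq.~(\ref{leg}), applied to $\epsilon(s)$ with $\mu=\varphi(\nu)$, gives
\[
E_*=N\mu-2\sum_i(\mu-\epsilon_i)_++O(\delta D^2).
\]
The mean of the sum does not depend on $G$, and $D^2=o(\kappa)$. This proves Eq.~(\ref{limit}).

Our main result concerns two groups with $\lambda=|G|/|G'|>1$.

$(a)$ {\it For every $t\le0$ Dunlap's rule holds in mean square, with}
\begin{equation}
\lambda^{1/3}\le m(t,g)/m(t,g')\le\lambda .
\label{below}
\end{equation}
{\it The lower bound is attained at $t=0$, and the upper bound is the limit as $t\to-\infty$.}

$(b)$ {\it For all sufficiently large $t$ the rule is reversed, since as $t\to+\infty$}
\begin{equation}
m(t,g)=\frac t2-\Big[\frac{3|G|}{8\pi^2}+o(1)\Big]\frac{\ln t}{t^2}.
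\label{above}
\end{equation}

$(c)$ {\it The gain and the loss compensate exactly. For every $t$,}
\begin{equation}
\int_{-\infty}^t[m(s,g)-m(s,g')]\,ds=\int_t^\infty[m(s,g')-m(s,g)]\,ds=\Phi(t,g)-\Phi(t,g')>0 .
\label{area}
\end{equation}

By Eq.~(\ref{limit}), at any fixed large $t$ and for all large $n$, the more symmetric cluster has both the lower mean energy and the smaller mean-square moment. Table~\ref{tab} lists the constants for the three groups of Ref.~\cite{yang}.

To prove $(a)$, substitute $x=g^{1/3}y$ and use the scaling of $v$. This gives
\begin{equation}
m(t,g)=g^{2/3}m(tg^{-2/3},1),\qquad \Phi(t,g)=g^{4/3}\Phi(tg^{-2/3},1).
\label{scale}
\end{equation}
For each realization $X$ is nondecreasing in $t$, as one sees by adding the inequalities that define the maximizers at two values of $t$. For $t\le0$ the argument $tg^{-2/3}$ is nondecreasing in $g$. This yields the lower bound, with equality at $t=0$.

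For $t<0$, substitute instead $x=gy/|t|$. In law, $F$ becomes $(g^2/|t|)[v(y)-y^2-\eta y^4]$ with $\eta=g^2/|t|^3$. The maximizer $Y_\eta$ of the bracket is nonincreasing in $\eta$, and $m=g^2\langle Y_\eta^2\rangle/t^2$. This yields the upper bound. Each $\langle Y_\eta^2\rangle$, $\eta\ge0$, is finite by Eq.~(\ref{W}). It is positive, as is $m(0,g)$, because the function maximized is positive at $y=1$ with nonzero probability. As $t\to-\infty$, $Y_\eta$ increases to $Y_0$. Hence the ratio tends to $\lambda$, and also $\Phi\to0$.

To prove $(b)$, we first find the energy and then differentiate it. Put
\[
x_0=\sqrt{t/2},\qquad \sigma^2=\frac{3}{\pi^2}\ln t,\qquad x=x_0+\frac{\sigma r}{t}.
\]
Then, exactly,
\begin{equation}
F(x)=\frac{t^2}4+gv(x_0)+\frac{\sigma^2}{t}\big[g\,w_t(r)-q_t(r)\,r^2\big],
\label{zoom}
\end{equation}
where $w_t(r)=(t/\sigma^2)[v(x)-v(x_0)]$ and $q_t(r)=(x+x_0)^2/t$. We have $q_t\ge1/2$ everywhere, and $q_t\to2$ locally uniformly. By Eq.~(\ref{incr}),
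\begin{equation}
\langle[w_t(r)-w_t(r')]^2\rangle=\frac{2(r-r')^2}{\pi^2\sigma^2}\Big[\ln\frac{(x+x')\,t}{\sigma|r-r'|}+O(1)\Big].
\end{equation}
For fixed $r\ne r'$ the logarithm is $[3/2+o(1)]\ln t$, so this variance tends to $(r-r')^2$. For $|r|,|r'|\le R$, $R\ge1$ and large $t$, the argument of the logarithm is at most $2Rt^{3/2}/|r-r'|$, so Eq.~(\ref{kol}) holds uniformly in $t$. Hence $w_t(r)\to Zr$ in law, locally uniformly, with $Z$ a standard normal variable.

The maximizer of the bracket in Eq.~(\ref{zoom}) is bounded in modulus by $C(1+W)^2$, and its maximum by $C(1+W)^4$. Here $W$ is formed from $w_t$ and has all moments bounded. The maximizer therefore converges in law to $gZ/4$, and the maximum converges in law, with its mean, to $g^2Z^2/8$. Since $\langle v(x_0)\rangle=0$,
\begin{equation}
\gamma(t,g)\equiv\Phi(t,g)-\frac{t^2}4=[g^2+o(1)]\,\frac{\sigma^2}{8t}.
\label{gain}
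\end{equation}

Now $\Phi$ is convex in $(t,g)$, being an average of maxima of affine functions. Since the maximizer is unique, $\Phi$ is differentiable for $g>0$, with $\partial_t\Phi=m$. The functions $8t\gamma/\sigma^2$ are convex in $g$ and converge pointwise to $g^2$, so their derivatives converge to $2g$. Thus $g\,\partial_g\gamma=[2+o(1)]\gamma$. On the other hand, Eq.~(\ref{scale}) implies the identity
\begin{equation}
2t\,\partial_t\gamma+3g\,\partial_g\gamma=4\gamma .
\label{euler}
\end{equation}
It follows that $\partial_t\gamma=-[1+o(1)]\gamma/t$, which is Eq.~(\ref{above}).

To prove $(c)$, note that $\Phi(t,g)-\Phi(t,g')$ has derivative $m(t,g)-m(t,g')$. It vanishes as $t\to-\infty$, as shown under $(a)$, and as $t\to+\infty$, by Eq.~(\ref{gain}). This gives the equalities. For the sign, let $x_1$ maximize $tx^2-x^4$, so that $\langle F(x_1)\rangle=\Phi(t,0)$. For $g>0$ and $x\ne x_1$, the Gaussian variable $F(x)-F(x_1)$ is positive with nonzero probability. So $\Phi(t,g)>\Phi(t,0)$ for all $g>0$, and by convexity $\Phi$ is strictly increasing in $g$.

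Why does the sign change? Symmetry multiplies the variance of the shell energy by $|G|$, and the cluster profits by adjusting its moment to the shell structure. The profit is largest near the threshold, where the moment is softest, and disappears on both sides. Since $M^2=-4\,\partial E_0/\partial J$, a profit that rises and then falls with $J$ means an excess moment followed by a deficit. The deficit is a statement about averages. We found above that $X-x_0$ is asymptotically a centered Gaussian of variance $3|G|\ln t/(16\pi^2t^2)$. For two independently drawn clusters, the probability that the more symmetric one has the smaller moment therefore tends to $1/2$ as $t\to\infty$.

The reversal persists when the exchange is treated exactly, as $-J\hat{\bf S}^2$~\cite{kurland}. One then replaces $k^2$ by $k(k+1)$ in the exchange term, which adds $\xi x$ to $F$ with $\xi=1$. The proof of Eq.~(\ref{limit}) is unchanged. Redefine $\gamma=\Phi-t^2/4-\xi x_0$. The bracket in Eq.~(\ref{zoom}) acquires only the vanishing term $\xi r/\sigma$, so $\gamma$ keeps the asymptotic form (\ref{gain}) for every fixed $\xi$. Convexity in $\xi$ then gives $\partial_\xi\gamma=o(\gamma)$, and the extra term $3\xi\,\partial_\xi\gamma$ in Eq.~(\ref{euler}) is negligible. Thus $(b)$ holds with the $G$-independent term $\xi/4x_0$ added, and $(c)$ holds as stated. We do not claim $(a)$ in this case.

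We turn to the energy parameter of Ref.~\cite{yang}. Within Eq.~(\ref{stoner}) its role follows from elementary algebra, at any size. For a state of moment $M$, successive spin flips in the frozen spectrum cost
\begin{equation}
\Delta_j=\epsilon_{N_\uparrow+j}-\epsilon_{N_\downarrow-j+1}-JM,\qquad
\Delta_j'=\epsilon_{N_\downarrow+j}-\epsilon_{N_\uparrow-j+1}+JM,
\end{equation}
where an impossible flip has infinite cost. The state is self-consistent when $\Delta_1,\Delta_1'\ge0$, and then $\Delta E=\min(\Delta_1,\Delta_1')$. The state of moment $M+2j$ lies higher by $\sum_{i\le j}\Delta_i-Jj^2$. Its own two gaps are $\Delta_{j+1}-2Jj$ and $2Jj-\Delta_j$. So {\it a solution of larger moment exists if and only if $\Delta_j\le2Jj$ for some $j\ge1$}; the largest such $j$ provides one. The same holds for smaller moments, with $\Delta_j'$ and $j\le M/2$.

If degeneracy allows the first flip to be repeated $p$ times, then $\Delta E\le2Jp$ forces a second solution. The splitting of 0.7~eV at $M=15$ reported in Ref.~\cite{yang} gives $2J\approx0.09$~eV. The empirical 0.1~eV is therefore the case $p=1$. For icosahedral shells $p$ can reach 5, and the threshold then rises to about 0.47~eV.

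In the scaling limit no value of $\Delta E$ can signal uniqueness, because the number of solutions tends to infinity in probability. This makes rigorous an observation of Ref.~\cite{kurland}. By Eq.~(\ref{incr}) the difference quotients of $F$ at a fixed $x>0$ diverge in probability. By Fubini's theorem, $F$ is almost surely nondifferentiable at almost every point, and hence monotone on no interval. Every interval thus contains $x_1<x_2<x_3$ with $F(x_2)>\max[F(x_1),F(x_3)]$. Such inequalities survive uniform approximation. So, with probability tending to one, $E(k)$ has more than any prescribed number of interior local minima. Each is self-consistent, because the right and left derivatives of $E(k)$ there are $\Delta_1$ and $-\Delta_1'$.

The scope of these results is limited in several ways. Rigid bands and independent Wigner-Dyson species are assumptions of the model. Jahn-Teller distortions, spin-orbit coupling and site-dependent moments are left out, and strongly magnetized clusters lie outside the scaling window. Rh$_{13}$, with 65 $d$ orbitals, is too small for Table~\ref{tab} to apply quantitatively. We therefore do not settle its structure or its moment, nor the dependence on bond length found in Ref.~\cite{yang}.

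In conclusion, we have replaced the empirical rule linking cluster symmetry and magnetism, and its reported exception, by a single law for the Stoner model near threshold. The moment depends on the point group only through its order. Higher symmetry always lowers the mean energy. It raises the mean-square moment at and below the threshold, lowers it sufficiently far above, and the two effects enclose equal areas.

\begin{table}[h]
\caption{Constants for the three symmetries of Ref.~\cite{yang}. At threshold $\langle M^2\rangle$ is proportional to $|G|^{1/3}$. The last column is the coefficient of the deficit in Eq.~(\ref{above}).}
\label{tab}
\begin{tabular}{ccccc}
\hline\hline
Symmetry & Degeneracies (each twice) & $|G|$ & $|G|^{1/3}$ & $3|G|/8\pi^2$\\ \hline
I$_h$ & 1, 3, 3, 4, 5 & 120 & 4.93 & 4.56\\
O$_h$ & 1, 1, 2, 3, 3 & 48 & 3.63 & 1.82\\
D$_{3h}$ & 1, 1, 2 & 12 & 2.29 & 0.46\\
\hline\hline
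\end{tabular}
\end{table}

\end{document}
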